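\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{AssumptionA}{Assumption A}

\newcommand\QFB{\operatorname{QFB}}
\newcommand\ff{\operatorname{ff}}
\newcommand\Id{\operatorname{Id}}
\newcommand\cH{\mathcal H}
\newcommand\cL{\mathcal L}
\newcommand\cO{\mathcal O}
\newcommand\cB{\mathcal B}
\newcommand\cA{\mathcal A}
\newcommand\cI{\mathcal I}
\newcommand\tr{\widetilde r}
\newcommand\tJ{\widetilde J}
\newcommand\pa{\partial}
\newcommand\w{\mathfrak w}
\newcommand\sm{\mathsf m}

\begin{document}
\title{The Green operator of a quasi-fibered boundary metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

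\begin{abstract}
Kottke and Rochon constructed a parametrix for the Hodge-deRham operator of a quasi-fibered boundary ($\QFB$) metric, under cohomological conditions on the links at infinity. Their proof is an induction through several pseudodifferential calculi, some of which describe the low energy limit of a resolvent. We prove their theorem by weighted $L^2$ estimates. The induction involves the fibers at zero energy only, and no composition theorem is needed. The parametrix is the Green operator itself, and we show that its kernel is conormal on the $\QFB$ double space.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The quasi-asymptotically locally Euclidean metrics of Joyce \cite{Joyce} and the quasi-asymptotically conical metrics of Degeratu and Mazzeo \cite{DM} belong to the class of $\QFB$ metrics of Conlon, Degeratu and Rochon \cite{CDR}. Such a metric lives on the interior $X$ of a manifold with fibered corners $M$. Near a boundary hypersurface $H_j$, fibered over $S_j$, it resembles the product of a cone over $S_j$ with a $\QFB$ metric of smaller depth on the fiber $Z_j$. The scalar Laplacian can be studied with barriers or heat kernel bounds. The Hodge-deRham operator $\eth=d+\delta$ is harder, since the fibers may carry $L^2$ harmonic forms.

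Kottke and Rochon \cite{KR} constructed a parametrix for $\eth$ in arbitrary depth, and used it in \cite{KR2} to prove the Vafa-Witten conjecture for Hilbert schemes of points on $\mathbb C^2$. Their proof, the only earlier one we know, requires the $\QFB$, Qb and edge calculi, a calculus for low energy resolvents, and suspended versions of these. Here we give a direct proof.

Let $x_j$ be boundary defining functions, $v=\prod x_j$, $b_j=\dim S_j$ and $x^{\w}=\prod x_j^{(b_j+1)/2}$. For $H_i<H_j$, let $F_{ij}$ be the fiber of $\pa_iS_j\to S_i$. Write $H_{(2)}$ for the $L^2$ cohomology of a wedge metric.

\begin{AssumptionA}
The $L^2$ harmonic forms on the fibers $Z_j$ form a flat bundle $\cH_j=\bigoplus_m\cH_j^m$ of finite rank over $S_j$, and
\begin{enumerate}
\item[(a)] $H^q_{(2)}(S_j;\cH_j)=0$ if $|q-\frac12b_j|\le1$;
\item[(b)] $H^q_{(2)}(F_{ij};\cH_j)=0$ if $|q-\frac12\dim F_{ij}|<1$;
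\item[(c)] $H^q_{(2)}(F_{ij};\cH_j^m)=0$ if $|q-\frac12\dim F_{ij}|\le\frac32$ and $\cH_i^{q+m}\oplus\cH_i^{q+m+1}\neq0$.
\end{enumerate}
\end{AssumptionA}

These conditions do not depend on the $\QFB$ metric. They follow from the hypotheses of \cite[Theorem~17.5]{KR}, because $L^2$ cohomology classes have harmonic representatives.

The next statement refers to the double space $M^2_{\QFB}$, whose faces $H_{ij}$ and $\ff_i$ are recalled in \S\ref{ds}. Kernels are right $\QFB$ densities. A kernel has \emph{order} $s$ at a face with defining function $\rho$ if it is $O(\rho^{s-\epsilon})$ for every $\epsilon>0$, together with all its $b$-derivatives.

\begin{Theorem}\label{main}
Under Assumption A, $M$ carries a $\QFB$ metric that is split (Definition~\ref{split}) and satisfies the gap condition (Definition~\ref{gap}) with $\mu\ge1$. For any split metric satisfying the gap condition, set $D=v^{\frac12}x^{-\w}\eth x^{\w}v^{-\frac12}$. Then there are operators $Q$ and $\mathcal R$ with
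$$
DQ=\Id+\mathcal R
$$
and the following properties.
\begin{enumerate}
\item[(i)] Modulo the small calculus $\Psi^{-1}_{\QFB}$, the kernel of $Q$ is conormal on $M^2_{\QFB}$. For $i,j\neq0$, it has order $\mu+\frac12$ at $H_{i0}$ and $b_j+\mu+\frac12$ at $H_{0j}$. For $i\ne j$, it has order greater than $b_j+1$ at $H_{ij}$.
\item[(ii)] It has leading terms of order $0$ at $\ff_j$ and of order $b_j$ at $H_{jj}$, compatible at the corners, with remainders of strictly higher order. The leading term at $H_{jj}$ is unchanged by composition on either side with the (conjugated) fiberwise projection onto $\cH_j$.
\item[(iii)] The error $\mathcal R$ has finite rank. Its kernel is conormal on $M^2$, of order $\mu+\frac32$ at $H_i\times M$ and $b_j+\mu+\frac12$ at $M\times H_j$.
\end{enumerate}
\end{Theorem}

This is the conclusion of \cite[Theorem~2]{KR} in its detailed form \cite[Theorem~17.5]{KR}, with $\mu_R=\mu$ and $\mu_L=\mu+1$ in the notation used there. It is slightly stronger, because in \cite{KR} the kernels are only shown to be stable under $\QFB$ vector fields. The proof also gives \cite[Corollaries~3--5]{KR}.

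\begin{Corollary}\label{cor}
For a metric as in Theorem~\ref{main}, $v^{-\frac12}\eth v^{-\frac12}$ is Fredholm on its maximal domain, and its generalized inverse is a $\QFB$ pseudodifferential operator of order $-1$. The $L^2$ harmonic forms are conormal and lie in $v^\epsilon L^2$ for every $\epsilon<\mu$.
\end{Corollary}

We do not treat the other results of \cite{KR}, which concern general Dirac operators and low energy resolvents.

The proof rests on three observations. First, functions of $t\eth$ depend smoothly on the metric in the sup norm, uniformly in $t$. This gives conormal regularity at the outset, with crude polynomial bounds, and interpolation then reduces pointwise estimates to $L^2$ estimates. Second, once regularity is known, derivatives along the base can be treated as source terms, so the fiber operator has to be inverted only at zero energy. Third, the orders at all the faces $H_{ij}$ are encoded by a single pseudometric on $X$, which is also the right weight for the induction.

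Several ingredients are borrowed. The separation of the fiberwise harmonic part goes back to Vaillant \cite{Vaillant} and Hausel-Hunsicker-Mazzeo \cite{HHM}, and the model cones and exponents are those of \cite{KR}. The analysis on cones is Cheeger's \cite{Cheeger}, and links are rescaled as in \cite{ALMP}. Finite propagation speed is used as in \cite{CGT}. Lemma~\ref{reg} is an elementary relative of the theorem of Axelsson-Keith-McIntosh \cite{AKM} on dependence on the metric. Hardy inequalities were applied to forms on QALE manifolds by Carron \cite{Carron}. From \cite{KR} we take only definitions and local coordinates.

Sections~\ref{qs} and \ref{ds} describe $X$ and its double space in terms of scales. Section~\ref{mc} treats the model cones and constructs the metric, and \S\ref{cr} proves regularity. The induction on the depth occupies \S\ref{rc} and \S\ref{mp}. Theorem~\ref{main} is proved in \S\ref{pc}.

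\numberwithin{equation}{section}

\section{$\QFB$ structures}\label{qs}

Let $\phi_j:H_j\to S_j$ be the boundary fibrations. We write $i<j$ for $H_i<H_j$, and add an index $0$ smaller than all others. Set $h_0=0$ and
$$
h_j=b_j+1,\qquad r=\frac1v,\qquad r_j=r\prod_{0<i<j}x_i,\qquad \tr_j=x_jr_j,\qquad C_j=(0,\infty)_r\times S_j^\circ .
$$
Near $H_j$, the function $r_j$ is comparable to the distance to the singular set of the cone $C_j$, while $\tr_j$ is the radial function of the fiber. Both have bounded gradient there. We use the standard local structure of $M$; see \cite{AM}, \cite[\S1]{CDR} and \cite[Appendix~A]{KR3}.

\begin{enumerate}
\item[(G1)] Near a point of $H_1\cap\dots\cap H_k$, with adapted coordinates $(x_i,y_i,z)$, put $w_i=(r_i,r_iy_i)\in\mathbb R^{h_i-h_{i-1}}$. Then $\pa_{w_i},\pa_z$ is a frame of $\QFB$ vector fields and $r_i\pa_{w_i},\pa_z$ is a frame of $b$-vector fields.
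\item[(G2)] Given a collar of $H_j$, each fiber of $\phi_j$ has a \emph{product chart}
$$
\{(w,z)\in\mathcal U\times Z_j^\circ:\ \tr_j(z)<c\,r_j(w)\},
$$
where $\mathcal U$ is a conic chart of $C_j$ with coordinates $w=(w_i)_{i\le j}$. In it, ${}^{\QFB}T^*M$ is the direct sum of ${}^{\QFB}T^*Z_j$ and the span of the $dw$. Two product charts based on the same collar give splittings that differ by $O(x_j)$.
\item[(G3)] The $\phi_j$ can be extended to collars in such a way that, for $0<i<j$, both $x_i$ and $\phi_i$ factor through $\phi_j$ where defined.
\end{enumerate}

\begin{definition}\label{split}
A $\QFB$ metric $g$ is \textbf{split} if for each $j$, for some collar and some total boundary defining function giving the same $\QFB$ structure, we have in product charts
$$
g=g_0+O(x_j),\qquad g_0=dr^2+r^2g_{S_j}+\kappa_j .
$$
Here $g_{S_j}$ is a wedge metric and $\kappa_j$ is a smooth family over $S_j$ of split metrics on $Z_j$. Every metric on a closed manifold is split.
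\end{definition}

Thus $g$ and its fiber metrics are exact in the sense of \cite{KR}. Near $H_j$ we always use charts adapted to $g$. This changes $r$, $r_j$ and $\tr_j$ only by bounded factors.

Fix a small $c_0>0$. For $p\in X$, the indices $j$ with $x_j(p)<c_0$ form a chain. Cut $[1,\infty)$ into consecutive intervals, one for each index of the chain taken in decreasing order, followed by an unbounded interval labelled $0$. The interval labelled $j$ is given length $\log(c_0/x_j(p))$ for the measure $ds/s$. Up to bounded factors, these intervals are $[\tr_j,r_j)$ and $[r,\infty)$. The label $\iota_p(s)$ of the interval containing $s$ is the \textbf{type} of $p$ at scale $s$. Type $j$ means that $X$ looks like $\mathbb R^{h_j}\times Z_j$ at that scale. Define
\begin{gather*}
D_t(p,q)=\int_1^t\mathbf 1[\iota_p(s)\ne\iota_q(s)]\frac{ds}s,\qquad
\sigma_j(p,t)=\exp\int_1^t\mathbf 1[\iota_p(s)\neq j]\frac{ds}s,\\
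V(p,t)=\exp\int_1^th_{\iota_p(s)}\frac{ds}s .
\end{gather*}
Each $D_t$ is a pseudometric for which $\log\sigma_j(\cdot,t)$ is $1$-Lipschitz. We have $\sigma_j\sigma_k\ge t$ for $j\ne k$, and $V(p,\infty)\asymp x^{-2\w}$. Call $j$ \textbf{active} if $\cH_j\neq0$, and let $\sigma(p,t)$ be the minimum of $t$ and of the $\sigma_j(p,t)$ with $j$ active.

Let $\ell$ denote either the function $r$ or a constant $t\ge1$. An \textbf{$\ell$-box} is a ball of fixed small radius for $g_b+\ell^{-2}g$, where $g_b$ is a $b$-metric. In the coordinates (G1), it has sides $\min(r_i,\ell)$ in the directions $w_i$ and $1$ in the directions $z$. Its volume is therefore comparable to $V(p,\ell)$.

\section{The $\QFB$ double space}\label{ds}

The space $M^2_{\QFB}$ of \cite[\S2]{KR} is built in two stages. First the corners $H_i\times H_j$ are blown up in decreasing order. This gives faces $H_{ij}$ for $(i,j)\neq(0,0)$, where $H_0=M$. Then the fiber diagonals in the $H_{ii}$ are blown up in increasing order, which gives the front faces $\ff_i$. Let $\rho_{ij}$ and $\rho_{\ff_i}$ be defining functions, and put $\tau=\prod\rho_{ij}^{-1}$. Primes refer to the second point.

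\begin{lemma}\label{dict}
We have $\tau\lesssim1+\operatorname{dist}(p,p')$. The types of $p$ and $p'$ agree above the scale $\tau$, outside a set of bounded measure, and
$$
\rho_{ij}\asymp\exp\Big(-\int_1^\tau\mathbf 1[\iota_p=i,\ \iota_{p'}=j]\frac{ds}s\Big),\qquad
\rho_{\ff_i}\asymp\exp\Big(-\int_\tau^\infty\mathbf 1[\iota_p=i]\frac{ds}s\Big).
$$
The $b$-vector fields on $M^2_{\QFB}$ are spanned by the coordinate fields of the $\tau$-boxes at $p$ and at $p'$, together with the fields $r_i(\pa_{w_i}+\pa_{w_i'})$ for $r_i\gg\tau$.
\end{lemma}

\begin{proof}
The first corner blow-up compares the smallest of the $r_i(p)$ with the smallest of the $r_j(p')$. Each subsequent one compares the smallest pair not yet ordered. In the resulting charts the two lists of scales are merged, and ratios of consecutive scales are boundary defining functions. Hence $H_{ij}$ measures the interval on which the types are $(i,j)$.

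In a common product chart for $H_i$, the fiber diagonal is the locus where $\max(\tr_i,\tr_i')/r_i$ and $(w-w')/r_i$ vanish, once the earlier fiber diagonals have been blown up. Blowing it up cuts the interval of type $(i,i)$ at the scale $\max(\tr_i,\tr_i',|w-w'|)$ and assigns the upper part to $\ff_i$. It also introduces the components of $w-w'$, divided by that scale, as coordinates. If $\rho_{\ff_i}$ is small, then $|w-w'|\ll r_i$, so all larger scales below $r$ belong to front faces too. The same is true of all scales much larger than $\operatorname{dist}(p,p')$. All the assertions follow.
\end{proof}

In these coordinates, the maps
\begin{equation}\label{flows}
(w,z,w',z')\mapsto(w+(\lambda-1)w',z,\lambda w',z'),\qquad (w,z,w',z')\mapsto(\lambda w,z,\lambda w',z'),
\end{equation}
written in product charts for $H_j$, divide $\rho_{\ff_j}$ and $\rho_{jj}$ respectively by $\lambda$. They fix the remaining coordinates.

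\section{Model operators on cones}\label{mc}

In a product chart, the reduced $L^2$ cohomology of the fiber does not depend on the point $s\in S_j$. This is the flat structure of $\cH_j$. The fiberwise harmonic projection $\Pi$ is the difference of the projections onto two fixed subspaces, $\ker d$ and $\overline{\operatorname{im}d}$. It is therefore smooth in $s$ in operator norm. If $\Psi_s$ is the harmonic representative of a fixed class, then $\pa_s\Psi_s\in\overline{\operatorname{im}d}$. We give $\cH_j$ the $L^2$ metric.

Put $F_{0j}=S_j$. For $i>0$, the cones at infinity of $Z_i$ are the cones over the $F_{ij}$. Let $F$ be one of these links, with coefficients in $\cH_j$.

The maximal $L^2$ cohomology of a compact wedge space is finite dimensional \cite{Cheeger}, \cite[Theorem~4]{Bei}. The argument is local and applies to flat coefficients. Indeed, the cohomology of a ball times a bounded cone is a truncation of that of the link of the cone \cite{Cheeger,Zucker}, and one concludes by induction and Mayer-Vietoris. Hence the self-adjoint operator $\eth_F=d_{\max}+d_{\max}^*$ has kernel $H_{(2)}(F;\cH_j)$, and $0$ is not an accumulation point of its spectrum.

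Let $N_F$ be the form degree on $F$, and let $n=N_F-\frac12\dim F$. Write a form on the cone over $F$ as $r^{n-\frac12}(\alpha+dr\wedge\alpha')$, so that its squared norm is $\int(\|\alpha\|^2+\|\alpha'\|^2)\,dr/r$. A direct computation shows that, up to a constant unitary factor, the cone operator $\eth_C$ is given by
\begin{equation}\label{cone}
r\eth_C=r\pa_r-\tfrac12+A,\qquad A=\begin{pmatrix}n&-\eth_F\\-\eth_F&-n\end{pmatrix}.
\end{equation}
The self-adjoint operator $A=A_{ij}$ preserves the harmonic forms of $F$, on which it equals $\pm n$. On their complement, $|A|\ge\inf|\eth_F|-\frac12\dim F$.

\begin{definition}\label{gap}
Choose a finite $\mu$ with $|A_{0j}|\ge\mu+\frac12$ for all $j$. The \textbf{gap condition} is that $\mu>\frac12$, and that $|A_{ij}|\geq2$ off the harmonic forms for all $0<i<j$.
\end{definition}

A positive function $W(r)$ is \textbf{admissible} if, for some $\mu'<\mu$,
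$$
(r_2/r_1)^{-\mu'}\lesssim W(r_2)/W(r_1)\lesssim(r_2/r_1)^{1+\mu'}\qquad\text{for } r_1\le r_2 .
$$
For any weight $W$ we write $\|u\|_W=\|u/W\|_{L^2}$.

\begin{lemma}\label{conest}
On compactly supported forms on $C_j$, the operator $\eth_C$ has a left inverse $G_C$, homogeneous under dilations, with $\|G_Cf\|_W\lesssim\|rf\|_W$ for admissible $W$. On forms of total degree $m$, one may replace $\mu$ by any $\mu_m$ such that $|A_{0j}|\geq\mu_m+\frac12$ both off the harmonic forms and on the harmonic forms of total degrees $m$ and $m-1$.
\end{lemma}

\begin{proof}
Integrate \eqref{cone} outward on the positive spectral subspace of $A$ and inward on the negative one. The resulting kernel has norm at most $\min\{(r/r')^{1+\mu},(r'/r)^\mu\}$, so Schur's test applies. For a form of total degree $m$, the components $\alpha$ and $\alpha'$ have total degrees $m$ and $m-1$, which gives the last statement.
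\end{proof}

\begin{lemma}\label{metric}
Under Assumption A, there is a split metric satisfying the gap condition with $\mu\ge1$.
\end{lemma}

\begin{proof}
Take collars as in (G3). Let $\chi$ be a cut-off equal to $1$ near $0$, and let $\gamma_j$ and $\gamma$ be smooth metrics on $S_j$ and $M$. Set
$$
g=\Lambda_0^2dr^2+\sum_j\chi(x_j)\,r_j^2\big(\Lambda_j^2dx_j^2+\phi_j^*\gamma_j\big)+\gamma .
$$
Since $r_jdx_j=d\tr_j-x_jdr_j$, this is a $\QFB$ metric by (G1).

Consider it near $H_j$. The terms with index less than $j$, together with $r_j^2\phi_j^*\gamma_j$, are pulled back from $C_j$ and form a cone metric. Modulo $O(x_j)$, the other terms are vertical. They are given by the same formula on $Z_j$, with $\Lambda_j^2d\tr_j^2$ as first term. Thus $g$ is split.

The metric of $F_{ij}$ is $\Lambda_i^{-2}$ times a metric involving only the $\Lambda_k$ with $k>i$. The metric of $\cH_j$ involves only the $\Lambda_k$ with $k\ge j$. Choose the $\Lambda_i$ in decreasing order of $i$. The spectral gap of $\eth_{F_{ij}}$ is proportional to $\Lambda_i$. It is uniform over $S_i$, since the links are uniformly quasi-isometric. So we can arrange that $|A_{ij}|\ge2$ off the harmonic forms for all $i\ge0$. By Assumption A(a), $|A_{0j}|\ge\frac32$ on the harmonic forms.
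\end{proof}

\section{Conormal regularity}\label{cr}

From now on, all objects depend on a large parameter $R$, and possibly on other parameters in which the constants are uniform. We write
$$
Y\preceq Y'\quad\text{if}\quad Y\le C_\epsilon\big(R^\epsilon Y'+R^{-1/\epsilon}\big)\ \text{ for every }\epsilon>0 .
$$
Thus factors $\log R$ and terms $O(R^{-\infty})$ are ignored. A form is \textbf{$\ell$-tame} if, on every $\ell$-box rescaled to unit size, its derivatives of order $k$ are at most $C_k(R+r)^C$, with $C$ independent of $k$. Components are taken in smooth frames of ${}^{\QFB}T^*M$. Unless stated otherwise, estimates are made in a region $r\le R^C$, where all our weights are bounded above and below by powers of $R$.

We use two elementary principles.

\emph{Interpolation.} By the interpolation inequalities on a cube, a tame form satisfies
$$
V^{1/2}\sup_B|\pa^\alpha u|\preceq\|u\|_{L^2(B)}
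$$
on each box $B$, for all rescaled derivatives $\pa^\alpha$. A tame form can be tested against a cut-off of itself. Consequently, if a kernel is tame in both variables, then $(VV')^{1/2}$ times its size is $\preceq$ any bound for its matrix elements between tame unit forms supported in boxes.

\emph{Absorption.} Suppose $\varsigma\geq1$ and $\|U\|_W\preceq Y+\|\varsigma^{-\epsilon}U\|_W$. Then the same holds with $\epsilon$ replaced by any $N$. This is because $\varsigma^{-\epsilon}\le R^{-\epsilon\kappa}+R^{N\kappa}\varsigma^{-N}$ for every $\kappa>0$.

Let $\mathscr S$ be the space of entire functions that decay rapidly on horizontal strips. For $h\in\mathscr S$,
\begin{equation}\label{contour}
h(t\eth)=\frac1{2\pi i}\int_{|\operatorname{Im}z|=1}h(z)(z-t\eth)^{-1}dz .
\end{equation}

\begin{lemma}\label{reg}
Let $h\in\mathscr S$. Let $\xi$ be a bounded vector field with $|\cL_\xi^kg|\le C_k$ for all $k$. The following hold on $L^2$, uniformly in $t>0$, with constants depending on $\xi$ only through the $C_k$.
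\begin{enumerate}
\item[(a)] The iterated commutators of $\cL_\xi$ with $h(t\eth)$ are bounded. Those with $(t\eth-z)^{-1}$, $|\operatorname{Im}z|=1$, are bounded polynomially in $|z|$.
\item[(b)] If $|\xi|\lesssim t$, then $\cL_\xi^kh(t\eth)$ and $h(t\eth)\cL_\xi^k$ are bounded for all $k$.
\item[(c)] If $\sup|g'-g|$ is small, then $\|h(t\eth_{g'})-h(t\eth_g)\|\lesssim\sup|g'-g|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The graph of $td$ is a closed subspace of $L^2\oplus L^2$ that does not depend on the metric. Let $P$ be the orthogonal projection onto it. For another inner product $\langle\sm\,\cdot,\cdot\rangle$, the projection is $(P\sm P)^{-1}P\sm$, the inverse being taken on the graph. This is analytic in $\sm$, uniformly in $t$.

Put $L=(1+t^2\eth^2)^{-1}$. The entries of $P$ are $1-t^2\delta dL$, $t\delta L$, $tdL$ and $t^2d\delta L$. Hence $L$, $tdL$ and $t\delta L$ depend analytically on the metric in the sup norm. The same then holds for
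$$
(t\eth-z)^{-1}=(t\eth+z)L\,\big(1-(1+z^2)L\big)^{-1},
$$
with derivatives bounded polynomially in $|z|$, and by \eqref{contour} $h(t\eth)$ is smooth in the metric. This proves (c). It also proves (a), since conjugation by the flow of $\xi$ amounts to pulling back the metric.

For (b), let $\cA$ be the algebra of operators whose iterated commutators with $\cL_\xi$ are bounded. Let $\cI_k$ consist of those $B$ with $\cL_\xi^mB\in\cA$ for $0\le m\le k$. By the Leibniz rule, $\cI_k$ is a two-sided ideal of $\cA$, and therefore $\cI_1\cI_k\subset\cI_{k+1}$. Cartan's formula gives
$$
L\cL_\xi L=(tdL)(t^{-1}\iota_\xi)L+L(t^{-1}\iota_\xi)(tdL)\in\cA .
$$
So $\cL_\xi L^2=[\cL_\xi,L]L+L\cL_\xi L\in\cA$, whence $L^{2k}\in\cI_k$. Finally, $h(t\eth)=L^{2k}h_k(t\eth)$ with $h_k\in\mathscr S$. Commuting $\cL_\xi$ through gives the bound on the other side.
\end{proof}

Every $\ell$-box at a point $p$ has a frame consisting of fields to which the lemma applies, each of length $\lesssim\ell(p)$. In the directions $z$, take $\QFB$ vector fields. In the directions $w_j$, take $\min(r_j,\ell)(p)\,\chi\,\pa_{w_j}$ in a product chart for $H_j$. Here $\chi$ is a cut-off adapted to the region
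$$
|w_i-w_i(p)|\le c\,r_i(p)\quad(i\le j),\qquad\tr_j\le c\,r_j(p).
$$
The Lie derivatives of $g$ are bounded because $\pa_{w_j}$ preserves the frames of (G2) and $|d\chi|\lesssim1/r_j(p)$.

For such a frame the operator $\sum\xi^{2k}$ is elliptic. So bounds for the pure derivatives $\xi^k$, in a Sobolev norm of fixed (possibly negative) order, imply tameness. We conclude:
\begin{itemize}
\item for $t\ge1$, the kernel of $h(t\eth)$ is $t$-tame, and $h(t\eth)$ maps the unit ball of $L^2$ to $t$-tame forms;
\item $h(t\eth)$, and $(t\eth-z)^{-1}$ with $|z|\preceq1$, map tame forms supported in $r\le R^C$ to tame forms.
\end{itemize}

Fix a real even $\varphi\in\mathscr S$ with $\varphi(0)=1$ and with $\widehat\varphi$ supported in a small interval. Put $\Gamma_t=-\varphi'(t\eth)$. Both $\varphi(t\eth)$ and $\Gamma_t$ propagate by at most a small multiple of $t$, and
\begin{equation}\label{calderon}
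\Id=\varphi(t\eth)+\int_0^t\Gamma_s\,\eth\,ds .
\end{equation}
Apply this with $t=\rho$ on each annulus $r\asymp\rho$. It shows that a form $u$ with polynomially bounded $L^2$ norms on annuli is $r$-tame as soon as $\eth u$ is. In particular, $L^2$ harmonic forms are $r$-tame.

\section{Reduction to the model cones}\label{rc}

We will show by induction on the depth that every fiber has the following property, for all $\beta<\frac32$.
\begin{enumerate}
\item[(P1)] The $L^2$ harmonic forms lie in $r^{-\beta}L^2$.
\item[(P2)] If $\phi$ is $r$-tame and supported in a box $B'$, there is $\zeta$ with $\eth\zeta=\phi-\Pi\phi$ such that, on every box $B$,
$$
\|\zeta\|_B\preceq\max(r,r')\,e^{-\beta D_\infty(B,B')}\|\phi\|,\qquad \|d\zeta\|_B\preceq e^{-\beta D_\infty(B,B')}\|\phi\| .
$$
\end{enumerate}
Here $r$ and $r'$ are the values of the radial function on $B$ and $B'$. For closed manifolds this is Hodge theory.

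In \S\ref{rc} and \S\ref{mp}, we assume that $X$ is split, that $\mu>0$, and that its fibers satisfy (P1) and (P2), uniformly over the $S_j$. Interpolating between (P1) and the smoothness of $\Psi_s$ in $L^2$ gives $\pa_s\Psi_s\in\tr_j^{-\beta}L^2$ as well.

Forms are now $\ell$-tame and supported in $\ell\lesssim r\le R^C$. We abbreviate $D_\ell$, $\sigma_j(\cdot,\ell)$ and $\sigma(\cdot,\ell)$ to $D$, $\sigma_j$ and $\sigma$. A weight $W$ is \textbf{$\beta$-regular}, where $0\le\beta<\frac32$, if
$$
W(q)\lesssim W(p)e^{\beta D(p,q)}\quad\text{whenever }\ell(p)\asymp\ell(q).
$$

In a product chart for $H_j$, write $\tr=\tr_j$ and $T=c\min(r_j,\ell)$. Let $\theta$ be a cut-off to $\tr\le T$, with $|d\theta|\lesssim1/T$. On its support, $\sigma_j\asymp\tr\ell/T$. The projection $\Pi$ acts on the components $u_I$ of $u=\sum dw^I\wedge u_I$. Over a box $\cO$ of $C_j$, the support of $\theta$ is covered by $\preceq1$ boxes.

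The metric $g$ differs from the model $g_0$ by $O(x_j)$, which may be much larger than $1/T$. To accommodate this, we estimate a pair of forms, one nearly closed and the other nearly coclosed. For a pair $(u,u')$, put
$$
Y=|u|+|u'|+\ell|du|+\ell|\delta u'| .
$$

\begin{lemma}\label{slice}
Let $B$ be a box over $\cO$ in the support of $\theta$, and let $B'$ range over all such boxes. For $\beta<\frac32$,
\begin{align*}
\|(1-\Pi)\theta u\|_B&\preceq\sum_{B'}e^{-\beta D(B,B')}\Big(\|u-u'\|_{B'}+\frac{\max(\tr,\tr')}T\|Y\|_{B'}\Big),\\
\|\Pi\theta u\|_B&\lesssim\sum_{B'}(\tr\,\tr')^{-\beta}\|u\|_{B'} .
\end{align*}
\end{lemma}

\begin{proof}
The second bound is (P1). For the first, write the inner product of $g$ as $\langle\sm\,\cdot,\cdot\rangle_{g_0}$. Then $\delta=\sm^{-1}\delta_0\sm$ and $\sm-1=O(x_j)=O(\tr/T)$. On each fiber, test against a tame $\phi$ supported in $B$, and take $\zeta$ from (P2). This gives
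$$
\langle(1-\Pi)\theta u,\phi\rangle=\langle\theta(u-\sm u'),d_Z\zeta\rangle+\langle d_Z(\theta u)+\delta_Z(\theta\sm u'),\zeta\rangle .
$$
The differences $d-d_Z$ and $\delta_0-\delta_Z$ consist of derivatives $\pa_w$ and of terms of order zero that are $O(1/r_j)$. By interpolation, $\pa_w$ costs a factor $1/T$ on each box. Hence
$$
\|d_Z(\theta u)+\delta_Z(\theta\sm u')\|_{B'}\preceq\|Y\|_{B'}/T .
$$
Now use (P2) and integrate over $\cO$. On a fiber, $D$ agrees with the pseudometric $D_\infty$ of $Z_j$ up to a bounded error.
\end{proof}

\begin{lemma}\label{gain}
There is $\epsilon>0$, depending only on $\beta$ and $M$, such that for $\beta$-regular $W$,
\begin{align}
\|u\|_W&\preceq\|u-u'\|_W+\|\sigma^{-\epsilon}Y\|_W,\label{gain1}\\
\|\mathbf 1_{\{\sigma_j\le\ell^{1/2}\}}(1-\Pi)\theta u\|_W&\preceq\|u-u'\|_W+\|\ell^{-\epsilon}Y\|_W.\label{gain2}
\end{align}
\end{lemma}

\begin{proof}
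Apply Lemma~\ref{slice} with a slightly larger exponent $\beta+\epsilon_0$. Up to bounded errors,
$$
|\log(\tr/\tr')|\le D(B,B')\le\log\max(\tr,\tr') .
$$
Therefore, with the norms on the right taken over the boxes $B'$,
\begin{equation}\label{boxgain}
\frac{\|(1-\Pi)\theta u\|_B}{W(B)}\preceq\|u-u'\|_W+\Big(\frac{\tr}T\Big)^{\epsilon_0}\|Y\|_W,\qquad
\frac{\|\Pi\theta u\|_B}{W(B)}\preceq\tr^{-\epsilon_0}\|Y\|_W .
\end{equation}
Since $\tr/T\asymp\sigma_j/\ell$, this gives \eqref{gain2}.

For \eqref{gain1}, we choose $j$ according to the box $B$, on which we may assume that $\sigma$ is large. The types cut $[1,\ell]$ into at most $k$ intervals, where $k$ depends only on $M$. If the longest one is inactive, take its label as $j$. Then $\Pi=0$ and $T/\tr\gtrsim\ell^{1/k}\ge\sigma^{1/k}$. Otherwise, the two longest intervals both have length at least $\frac1k\log\sigma$, and we take the label of the upper one. Then $\tr$ and $T/\tr$ are both $\gtrsim\sigma^{1/k}$.

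In either case, \eqref{boxgain} gains a factor $\sigma(B)^{-\epsilon_0/k}$ in front of $\|Y\|_W$. For small $\epsilon$, we may measure $Y$ with the regular weight $W\sigma^\epsilon$ instead, at the cost of a factor $\sigma(B)^\epsilon$. Summing over $B$ gives \eqref{gain1}.
\end{proof}

For a single form $u$ and a constant $z$ with $|z|\preceq1$, put
$$
U=|u|+\ell|du|+\ell|\delta u|,\qquad f=\ell\eth u-zu .
$$
The two pairs
\begin{equation}\label{pairs}
(u,u)\qquad\text{and}\qquad(\ell\,du,\ zu-\ell\,\delta u)
\end{equation}
have differences $0$ and $f$, and both satisfy $Y\lesssim(1+|z|)U$. By \eqref{gain1} and absorption, we obtain for every $N$
\begin{equation}\label{lmp}
\|U\|_W\preceq\|f\|_W+\|\sigma^{-N}U\|_W .
\end{equation}

\begin{lemma}\label{conc}
Let $\ell=t$, let $h$ be $\varphi$ or $\varphi'$, and let $u=h(t\eth)\phi$ with $\phi$ supported in $t\lesssim r\le R^C$. Then $\|\sigma^\beta U\|\preceq\|\phi\|$ for all $\beta<\frac32$.
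\end{lemma}

\begin{proof}
Put $u_k=(t\eth)^ku$, and define $U_k$ accordingly. For $0\le\gamma\le\beta$, apply \eqref{gain1} with $W=\sigma^{-\gamma}$ to the pairs \eqref{pairs}, with $z=0$. This yields
$$
\|\sigma^\gamma U_k\|\preceq\|\sigma^\gamma u_{k+1}\|+\|\sigma^{\gamma-\epsilon}U_k\|\preceq\|\sigma^{\gamma-\epsilon}U_{k+1}\|+\|\sigma^{\gamma-\epsilon}U_k\| .
$$
After finitely many iterations the exponent is nonpositive, and $\|U_k\|\lesssim\|\phi\|$ by the spectral theorem.
\end{proof}

It remains to control $u$ where $\sigma_j$ is small for an active $j$. Let $J$ be the inclusion of $\cH_j$-valued forms on $C_j$ as fiberwise harmonic forms. Its adjoint for $g_0$ satisfies $J^*J=1$ and $JJ^*=\Pi$.

\begin{lemma}\label{inter}
For $\beta<\frac32$ there is $\epsilon>0$ such that $a=J^*\theta u$ satisfies
$$
\|d_Ca-J^*\theta\,du\|_{\cO}+\|\delta_Ca-J^*\theta\,\delta u\|_{\cO}\preceq T^{-1-\epsilon}\|\tr^{-\beta}U\|,
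$$
where the last norm is taken over the support of $\theta$ above $\cO$.
\end{lemma}

\begin{proof}
Choose $\beta'=\beta+\epsilon<\frac32$. Since $\pa_s\Psi_s$ is orthogonal to the harmonic forms, $J^*dJ=d_C$. Taking adjoints gives $J^*\delta_0J=\delta_C$.

Let $E$ be either $dJ-Jd_C$ or $\delta_0J-J\delta_C$. Then $J^*E=0$. Moreover, $E$ has order zero and involves only $\pa_w\Psi$ and $(\pa_wg_0)\Psi$. It therefore maps into $\tr^{-\beta'}L^2$ on each fiber, with norm $O(1/r_j)$. By duality, $J^*d-d_CJ^*$ and $J^*\delta_0-\delta_CJ^*$ are of the form $E^*=E^*(1-\Pi)$.

Apply \eqref{boxgain} with $u'=u$ and $W=\tr^\beta$, and use (P1) beyond the support of $\theta$. We get
$$
\|\tr^{-\beta'}(1-\Pi)\theta u\|\preceq T^{-\epsilon}\|\tr^{-\beta}U\| .
$$
So $E^*\theta u$ obeys the required bound. The terms containing $d\theta$ are supported where $\tr\asymp T$, and they obey it by (P1).

Finally, replacing $\delta_0$ by $\delta=\sm^{-1}\delta_0\sm$ introduces factors $\sm-1=O(\tr/T)$. Inside $J^*$, such a factor gains $T^{-\epsilon}$ by (P1). The derivative $\delta_C$ that may fall on the resulting term costs $1/T$, by interpolation.
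\end{proof}

By (G2) and the last argument, the operators $J^*\theta$ of two product charts agree up to a relative error $T^{-\epsilon}$. We patch them by a partition of unity on $S_j$, and the lemma remains valid.

For small $\eta>0$, let $\chi_j$ be a cut-off on $C_j$ to the region where $r_j\gtrsim\ell^{1-\eta}$ and $\ell$ is large. Put
$$
\tJ_j^*=\chi_jJ^*\theta,\qquad a_j=\tJ_j^*u\in C_c^\infty(C_j).
$$
The operator $\tJ_j^*$ is uniformly bounded on $L^2$. Given a regular weight, let $W_j(\ell)$ be its size where $\sigma_j\asymp1$. Let $W_j^\sharp(\ell)$ be its supremum where $\tr\asymp1$ and $\sigma_j\asymp\ell^\eta$.

\begin{proposition}\label{reduce}
Let $W$ be $\beta$-regular. There is $c>0$ such that, for all small $\eta$,
\begin{equation}\label{red1}
\big\|\ell\big(\eth_Ca_j-\tJ_j^*\eth u\big)\big\|_{\ell^{-c}W_j+\ell^\eta W_j^\sharp}\preceq\|U\|_W .
\end{equation}
Moreover, with the left sides taken over $\{\sigma_j\le\ell^{\eta/2}\}$,
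\begin{equation}\label{red2}
\|u-Ja_j\|_W\preceq\|\ell^{-c}U\|_W,\qquad
\|\sigma^{-3}U\|_W\preceq\|a_j\|_{W_j}+\|f\|_W+\|\ell^{-c}U\|_W .
\end{equation}
These estimates are local in $\ell$.
\end{proposition}

\begin{proof}
Over the support of $\chi_j$, we have $T\gtrsim\ell^{1-\eta}$ and $W\lesssim W_j\ell^{\beta\eta}\tr^\beta$. The error in Lemma~\ref{inter} therefore contributes $\ell^{(1+\beta)\eta-\epsilon(1-\eta)}W_j$ to \eqref{red1}. This is at most $\ell^{-\epsilon/2}W_j$ for small $\eta$. The commutator with $\chi_j$ contributes $\ell^\eta W_j^\sharp$, by (P1). The region where $\ell$ is bounded is accounted for by the factors $\ell^{-c}$.

The first part of \eqref{red2} is \eqref{gain2}. For the second, \eqref{gain2} applied to the pairs \eqref{pairs} reduces matters to $\Pi\theta u$ and $\Pi\theta(\ell\,du)$. By Lemma~\ref{inter} and interpolation, these are bounded by $(\ell/T)|a_j|$, up to errors of the size just found. It remains to note that $\ell/T\lesssim\sigma_j$, that $W\gtrsim W_j\sigma_j^{-\beta}$, and that $\ell\delta u=f+zu-\ell\,du$.
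\end{proof}

The term $W^\sharp_j$ is harmless for weights that decay fast enough away from the regions $\sigma_k\asymp1$. Precisely, suppose that $W=\sum_k\omega_k(\ell)\sigma_k^{-\beta}$, summed over active $k$, with $\beta>1$. Suppose also that $\omega_k\lesssim\ell^{\beta_0}\omega_j$ for all $j,k$, where $\beta_0<\beta$. Since $\sigma_j\sigma_k\ge\ell$ for $j\ne k$, we get for small $\eta$
\begin{equation}\label{neck}
W_j\asymp\omega_j,\qquad\ell^\eta W_j^\sharp\lesssim\ell^{-(\beta-1)\eta}\omega_j .
\end{equation}
This applies in particular to $W=\omega(\ell)\sigma^{-\beta}$.

\section{Mapping properties}\label{mp}

The first estimate has no loss and does not require tameness.

\begin{proposition}\label{hardy}
There is a compact set $\mathcal K$ such that, for admissible $W(r)$ and $u\in C_c^\infty(X)$,
$$
\|u\|_W\lesssim\|r\eth u\|_W+\|\mathbf 1_{\mathcal K}u\|_W .
$$
The set and the constant depend on $W$ only through its admissibility bounds. For forms of degree $m$, one may replace $\mu$ by $\mu_m$.
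\end{proposition}

\begin{proof}
Let $\chi_\rho$ be a dyadic partition of unity in $r$, and put $\bar u=\sum\chi_\rho\varphi(\rho\eth)u$. Let $\|\cdot\|_\rho$ be the norm on the annulus $r\asymp\rho$. On the right sides below, the annulus is slightly enlarged. By \eqref{calderon}, finite propagation and $\sum d\chi_\rho=0$,
$$
\|u-\bar u\|_\rho+\rho\|\eth\bar u\|_\rho\lesssim\rho\|\eth u\|_\rho .
$$
Take $R=\rho$ and fix $1<\beta<\frac32$. Lemma~\ref{conc} gives $\|\sigma^\beta\bar U\|_\rho\preceq\|u\|_\rho$. Apply Proposition~\ref{reduce} and \eqref{neck} with the weight $\sigma^{-\beta}$. For some $c>0$, the forms $a_j=\tJ_j^*\bar u$ then satisfy
$$
\|\bar u\|_\rho\lesssim\sum_j\|a_j\|_\rho+\rho^{-c}\|u\|_\rho,\qquad
\rho\|\eth_Ca_j\|_\rho\lesssim\rho\|\eth\bar u\|_\rho+\rho^{-c}\|u\|_\rho .
$$
The losses $\rho^\epsilon$ occur only in the error terms, where they are absorbed into $\rho^{-c}$. Lemma~\ref{conest} now gives $\|u\|_W\lesssim\|r\eth u\|_W+\|r^{-c}u\|_W$. The last term is absorbed outside a compact set. Since $\varphi$ is even, every step preserves the degree.
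\end{proof}

Using cut-offs, the estimate extends to all $u$ for which both sides are finite. Apply it to a solution of $\eth\psi=0$ in $r^{1+\mu'}L^2$, with $W=r^{-\mu'}+\varepsilon r^{1+\mu'}$, and let $\varepsilon\to0$. We find that
\begin{equation}\label{decay}
\psi\in r^{-\mu'}L^2\quad\text{for all }\mu'<\mu .
\end{equation}
The same holds with $\mu_m$ in place of $\mu$ for the component of degree $m$.

By Rellich's theorem and duality, $\eth$ is therefore Fredholm from its maximal domain in $r^sL^2$ to $r^{s-1}L^2$, for $-\mu<s<1+\mu$. Its kernel and cokernel are both given by the $L^2$ harmonic forms. Choose a basis $\psi_\alpha$ of these with $\langle v\psi_\alpha,\psi_{\alpha'}\rangle=\delta_{\alpha\alpha'}$, and put
$$
Kf=\sum\langle f,\psi_\alpha\rangle\,v\psi_\alpha .
$$
The \textbf{Green operator} $G$ is defined by $\eth G=\Id-K$ and $K^*G=0$. It is symmetric, satisfies $G\eth=\Id-K^*$, and is bounded from $r^{s-1}L^2$ to $r^sL^2$.

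All these bounds are uniform over smooth compact families of split metrics. For $G$, this follows from the usual compactness argument, since the kernel has constant dimension and varies continuously.

We next allow weights that distinguish the types.

\begin{proposition}\label{weighted}
Let $W$ be $\beta$-regular. Suppose that either
\begin{enumerate}
\item[(I)] $\ell=r$, $z=0$ and each $W_j$ is admissible, or
\item[(II)] $\ell=t$ and $|\operatorname{Im}z|=1$.
\end{enumerate}
Then $\|U\|_W\preceq\|f\|_W+\|\ell^{-N}U\|_W$ for every $N$.
\end{proposition}

\begin{proof}
If no type is active, then $\sigma=\ell$ and this is \eqref{lmp}. Otherwise, choose $\beta'$ with $\max(1,\beta)<\beta'<\frac32$, and let $c=(\beta'-1)\eta$. Put $s=\|f\|_W$ and $e=\|\ell^{-c}U\|_W$. We may assume both are bounded below by a negative power of $R$. Consider the $\beta'$-regular weight
$$
W'=sW+e\,\ell^cW^\flat,\qquad W^\flat=\sum_{k\text{ active}}W_k\sigma_k^{-\beta'} .
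$$
Since $\sigma^3W^\flat\gtrsim W$, estimate \eqref{lmp} for $W'$ gives $\|U\|_{W'}\preceq1$.

We have $W_k\lesssim\ell^\beta W_j$, so \eqref{neck} applies to $W^\flat$. Using \eqref{red1} for $W'$, we obtain
$$
\|(\ell\eth_C-z)a_j\|_{W_j}\preceq R^{C\eta}s+e .
$$
The left side dominates $\|a_j\|_{W_j}$. In case (I), this is Lemma~\ref{conest}. In case (II), it holds because $W_j$ is constant and $\eth_C$ is symmetric.

Outside the sets $\{\sigma_j\le\ell^{\eta/2}\}$, we have $\sigma^{-3}\le\ell^{-c}$. So \eqref{lmp} and \eqref{red2} give
$$
\|U\|_W\preceq R^{C\eta}\|f\|_W+\|\ell^{-c}U\|_W .
$$
By absorption, $c$ can be replaced by $N$. Finally, $\eta$ is arbitrarily small.
\end{proof}

For $p'\in X$ and $\max(0,\beta-1)\le\mu'<\mu$, define
\begin{equation}\label{Wp}
\omega=r'\min\Big\{\Big(\frac r{r'}\Big)^{1+\mu'},\Big(\frac{r'}r\Big)^{\mu'}\Big\},\qquad
W_{p'}=\omega\,e^{-\beta D_{\min(r,r')}(\cdot,p')} .
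\end{equation}

\begin{corollary}\label{green}
Let $f$ be $r$-tame, with $\|r^{1+\mu''}f\|\le R^C$ for some $\mu''>\mu'$. Let $W$ be $W_{p'}$ or $\omega\sigma^{-\beta}$. Then $u=Gf$ satisfies $\|U\|_W\preceq\|rf\|_W$, the left side being taken over $r\le R^C$.
\end{corollary}

\begin{proof}
The form $u$ is tame by \S\ref{cr}. By the mapping properties of $G$, cutting it off at a sufficiently high power of $R$ produces an error smaller than any prescribed power of $R$.

First let $W=W_{p'}$. It is $\beta$-regular, and its $W_j$ are admissible. With $W_0=\omega(1)$, it satisfies
$$
W_0r^{-\mu'}\lesssim W\lesssim W^+:=W_0r^{1+\mu'} .
$$
By \eqref{decay}, it follows that $\|rKf\|_W\lesssim\|rf\|_W$. The mapping properties of $G$, and the inequality $\|d(\chi_\rho u)\|\le\|\eth(\chi_\rho u)\|$, give
$$
\|r^{-N}U\|_W\lesssim\|U\|_{W^+}\lesssim\|rf\|_{W^+}\lesssim\|rf\|_W
$$
for large $N$. Proposition~\ref{weighted}(I) now applies.

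For $W=\omega\sigma^{-\beta}$, use \eqref{lmp}. Its last term is bounded by the case $\beta=0$ just treated. The term $Kf$ is controlled by Lemma~\ref{conc}, since $\psi_\alpha=\varphi(\rho\eth)\psi_\alpha$.
\end{proof}

We can now close the induction.

\begin{proposition}\label{ind}
Under Assumption A and the gap condition, every fiber $Z_i$ satisfies (P1) and (P2), uniformly over $S_i$.
\end{proposition}

\begin{proof}
The fibers of $Z_i$ are fibers of $M$ of smaller depth, so by induction the preceding results apply to $Z_i$. Assumption A(b) allows us to take $\mu=\frac12$ on $Z_i$. Assumption A(c) allows $\mu_m=\frac32$ in every degree with $\cH_i^m\ne0$. Thus (P1) is \eqref{decay}.

For (P2), let $1<\beta<\frac32$ and $\mu'=\beta-1$, and take $p'\in B'$. Then
$$
W_{p'}\asymp\max(r,r')\,e^{-\beta D_\infty(\cdot,p')} .
$$
By (P1), the form $f=\phi-\Pi\phi$ satisfies $Kf=0$ and $\|rf\|_{W_{p'}}\lesssim\|\phi\|$. Corollary~\ref{green} gives the bound for $\zeta=Gf$. It also gives the bound for $d\zeta$ when $r\gtrsim r'$.

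Since $\zeta\in rL^2$, the form $d\zeta$ is the orthogonal projection of $\phi$ onto $\overline{\operatorname{im}d}$. This projection is symmetric. Testing against a cut-off of $d\zeta$ and exchanging $B$ and $B'$ gives the bound when $r\lesssim r'$.
\end{proof}

\section{Parametrix construction}\label{pc}

Assume now Assumption A and the gap condition. By Proposition~\ref{ind}, the results of \S\ref{mp} hold on $X$. We describe the kernel of $G$ relative to the Riemannian volume. By symmetry, we may suppose that $r=r(p)\gtrsim r'=r(p')$.

Take $R\asymp r$, which is comparable to the inverse of a total boundary defining function of $M^2_{\QFB}$. Take $t_0\asymp1+r'/\log^2R$, with $t_0\ge1$. Both are treated as constants on each ball of a $b$-metric on $M^2_{\QFB}$. By \eqref{calderon}, $G=G_0+G_1+G_2+G_3$, where
$$
G_0=\int_0^1\Gamma_t\,dt,\qquad G_1=\int_1^{t_0}\Gamma_t\,dt,\qquad G_2=G\varphi(t_0\eth),\qquad G_3=-K^*(G_0+G_1).
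$$
Fix $1<\beta<\frac32$, and put
\begin{equation}\label{B}
\cB=\frac{\tau\,e^{-\beta D_{r'}(p,p')}}{\sqrt{V(p,\tau)V(p',\tau)}}\Big(\frac{r'}r\Big)^{1+\mu}\asymp\prod\rho_{ij}^{\frac{h_i+h_j}2+e_{ij}} .
\end{equation}
By Lemma~\ref{dict}, $e_{ii}=-1$, $e_{i0}=e_{0i}=\mu$, and $e_{ij}=\beta-1$ otherwise. Below, $\alpha$, $\epsilon$ and $c$ denote small positive constants that may decrease from line to line.

\subsection*{Step 0: The diagonal singularity}
The operator $G_0$ is the function $(1-\varphi(\lambda))/\lambda$ of $\eth$, and its kernel is supported near the diagonal. There $M^2_{\QFB}$ has coordinates $(p',w-w',z-z')$. In them, $\eth$ is a family of Dirac operators on a fixed ball, smooth in $p'\in M$.

A classical symbol of order $-1$, applied to a smooth family of self-adjoint first order elliptic operators, gives a smooth family of pseudodifferential operators of order $-1$ \cite[Chapter~XII]{Taylor}. By finite propagation this applies here, so $G_0\in\Psi^{-1}_{\QFB}$.

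\subsection*{Step 1: Conormality}
All $b$-derivatives of $G_1$, $G_2$ and $G_3$ on $M^2_{\QFB}$ are $O(R^C)$, with $C$ independent of their order.

For $G_1$, only $t\gtrsim\tau$ contributes, by finite propagation. Among the fields of Lemma~\ref{dict}, those acting on a single variable are handled by Lemma~\ref{reg}(b). The diagonal ones act as commutators and are handled by Lemma~\ref{reg}(a). The kernels of $G_2$ and $G_3$ are $r$-tame in each variable by \S\ref{cr}, because $r'/t_0\preceq1$.

By interpolation, every pointwise bound proved below also holds for all $b$-derivatives.

\subsection*{Step 2: Bounds at all faces}
We claim that, for $1\le t\le t_0$,
\begin{align}
\sqrt{V(p,t)V(p',t)}\,|\Gamma_t(p,p')|&\preceq\min\{e^{-\beta D_t(p,p')},\ \sigma(p,t)^{-\beta},\ \sigma(p',t)^{-\beta}\},\label{near}\\
\sqrt{V(p,r)V(p',r')}\,|G_2(p,p')|&\preceq r'\Big(\frac{r'}r\Big)^\mu\min\{e^{-\beta D_{r'}(p,p')},\ \sigma(p,r)^{-\beta},\ \sigma(p',r')^{-\beta}\}.\label{far}
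\end{align}
For bounded $t$, \eqref{near} is clear. Otherwise $r'/t\gtrsim\log^2R$. Let $\phi'$ be a tame unit form supported in a box at $p'$. In \eqref{contour}, we may restrict to $|z|\preceq1$ at the cost of $O(R^{-\infty})$.

The form $u=(t\eth-z)^{-1}\phi'$ decays exponentially in $L^2$ at the scale $t$, as one sees by conjugating with $e^{c\operatorname{dist}/t}$. Up to $O(R^{-\infty})$, we may therefore cut it off to the annulus $r\asymp r'$. Proposition~\ref{weighted}(II), with $W=e^{-\beta D_t(\cdot,p')}$, gives $\|u\|_W\preceq1$. This proves the first bound in \eqref{near}. The other two are Lemma~\ref{conc} and its adjoint.

The same three bounds hold for $\varphi(t_0\eth)$. Applying Corollary~\ref{green} to $f=\varphi(t_0\eth)\phi'$, with $\mu'$ arbitrarily close to $\mu$, gives \eqref{far}.

These estimates hold for every $\beta<\frac32$. Taking geometric means, we can therefore combine the factor $e^{-\beta D}$ with a small power of any other gain. In particular, we can include a factor $\sigma(p',t)^{-\epsilon}$.

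By Assumption A(a), active types have $h_j\ge2$. Inactive types have $h_j\ge1$, and their scales are counted by $\log\sigma$. Hence, for $\tau\lesssim t\lesssim r'$,
\begin{equation}\label{sum}
\frac{t\,\sigma(p',t)^{-\epsilon}}{\sqrt{V(p,t)V(p',t)}}\lesssim\Big(\frac\tau t\Big)^\epsilon\frac{\tau}{\sqrt{V(p,\tau)V(p',\tau)}} .
\end{equation}
It follows that
\begin{equation}\label{bounds}
t|\Gamma_t|\preceq(\tau/t)^\epsilon\cB,\qquad|G_2|\preceq\min(1,\tau/r')^\epsilon\cB,\qquad|G_3|\preceq(r')^{-1/2}\cB .
\end{equation}
For the last bound, note that $G_3$ is a sum of products of $\psi_\alpha(p)$ with $((G_0+G_1)v\psi_\alpha)(p')$. By \eqref{decay}, its size is $\preceq(rr')^{-\mu}(V(p,r)V(p',r'))^{-1/2}$. Now use $2\mu>1$ and $\beta<\frac32$.

Integrating \eqref{bounds} in $t$ gives $|G-G_0|\preceq\cB$.

\subsection*{Step 3: The front faces}
Let $\Phi_\lambda$, $1\le\lambda\le2$, be the first map in \eqref{flows}, near $\ff_j$. We claim that
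\begin{equation}\label{ffdiff}
|(G-G_0)\circ\Phi_\lambda-(G-G_0)|\preceq\rho_{\ff_j}^\alpha\cB .
\end{equation}
Recall that $\rho_{\ff_j}\asymp\max(\tau,\tr_j)/r_j$. By \eqref{bounds}, $G_2$ and $G_3$ individually satisfy this bound.

For $G_1$, freeze $w'$, so that $\Phi_\lambda$ translates both points by the same vector. The coefficients of $g_0$ are homogeneous of degree $0$ in $w$, with derivatives $O(1/r_j)$. On the region that influences $\Gamma_t$ near $(p,p')$, the translation therefore changes $g$ by $O(\max(t,\tr_j)/r_j)$, provided this quantity is small. By finite propagation and Lemma~\ref{reg}(c), the matrix elements of $\Gamma_t$ change by the same amount. A geometric mean with \eqref{near}, followed by \eqref{sum}, gives
$$
t\,|\Gamma_t\circ\Phi_\lambda-\Gamma_t|\preceq\Big(\frac\tau t\Big)^\epsilon\min\Big\{1,\frac{\max(t,\tr_j)}{r_j}\Big\}^\epsilon\cB\lesssim\rho_{\ff_j}^\epsilon\cB .
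$$
Integration in $t$ costs only a logarithm, and \eqref{ffdiff} follows.

\subsection*{Step 4: The faces $H_{jj}$}
Now let $\Phi_\lambda$ be the second map in \eqref{flows}, near $H_{jj}$. We claim that
\begin{equation}\label{Hdiff}
|\lambda^{b_j}G\circ\Phi_\lambda-G|\preceq\rho_{jj}^\alpha\cB .
\end{equation}
Here $G_0$ vanishes, and $G_3$ satisfies the bound because $r'\gtrsim1/\rho_{jj}$. At the dilated pair of points we use $\lambda t_0$ in place of $t_0$. By geometric means and \eqref{sum}, it then suffices to prove \eqref{near} and \eqref{far}, with the minima replaced by $\rho_{jj}^\alpha$, for the differences
\begin{equation}\label{diffs}
\lambda^{h_j}\Gamma_{\lambda t}\circ\Phi_\lambda-\Gamma_t,\qquad\lambda^{b_j}\big(G\varphi(\lambda t_0\eth)\big)\circ\Phi_\lambda-G\varphi(t_0\eth).
\end{equation}

At the scales in question, $\sigma_k\gtrsim1/\rho_{jj}$ for $k\ne j$, and $t\gtrsim1/\rho_{jj}$. Fix a small $\kappa>0$. The bounds involving $\sigma$ in \eqref{near} and \eqref{far} already give the result, unless $j$ is active and, at both points, $\sigma_j\le t^\kappa$ (for the first difference) or $\sigma_j\le t_0^\kappa$ (for the second). In this remaining case we compare with the cone. Let $\phi$ and $\phi'$ be tame unit forms supported in boxes at $p$ and $p'$, and give $\eth_C$ the self-adjoint extension $d_{\max}+d_{\max}^*$.

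Let $u=(t\eth-z)^{-1}\phi'$, cut off as in Step 2. Estimate \eqref{lmp} gives $\|\sigma^\beta U\|\preceq t^{\beta\kappa}$. If $\kappa$ is small compared with $\eta$, then \eqref{red1} and \eqref{neck} yield
$$
\|(t\eth_C-z)\tJ_j^*u-J^*\phi'\|\preceq t^{-c}.
$$
By \eqref{contour}, we obtain for $h=\varphi$ or $\varphi'$
\begin{equation}\label{compare}
\|\tJ_j^*h(t\eth)\phi'-h(t\eth_C)J^*\phi'\|\preceq t^{-c}.
\end{equation}
Together with \eqref{red2}, this shows that
$$
|\langle\Gamma_t\phi',\phi\rangle+\langle\varphi'(t\eth_C)J^*\phi',J^*\phi\rangle|\preceq t^{-c}.
$$

Next let $u=G\varphi(t_0\eth)\phi'$ and $\ell=r$. By Lemma~\ref{conc} and Corollary~\ref{green}, $\|U\|_{\omega\sigma^{-\beta}}\preceq1$. Also $\eth u=\varphi(t_0\eth)\phi'-K\phi'$. By Lemma~\ref{conc}, the operators $\tJ_j^*$ for $\ell=r$ and for $\ell=t_0$ agree on $\varphi(t_0\eth)\phi'$ up to a negative power of $t_0$. Combining \eqref{red1}, \eqref{neck}, \eqref{compare} and \eqref{decay}, we find
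$$
\eth_Ca_j=\varphi(t_0\eth_C)J^*\phi'+e,\qquad\|re\|_{\omega_c}\preceq1,\qquad\omega_c=\omega\cdot\min(r,r')^{-c}.
$$
The weight $\omega_c$ is admissible. After cutting off at a high power of $R$, Lemma~\ref{conest} and \eqref{red2} give
$$
|\langle G_2\phi',\phi\rangle-\langle G_C\varphi(t_0\eth_C)J^*\phi',J^*\phi\rangle|\preceq(r')^{1-c}(r'/r)^{\mu}.
$$

The cone kernels are exactly homogeneous under dilations, so they cancel in both differences \eqref{diffs}. These differences are tame and have small matrix elements. They are therefore small pointwise, which proves \eqref{Hdiff}.

In the interior of $H_{jj}$, the same comparison shows that the limiting matrix elements of $G$ depend only on $J^*\phi$ and $J^*\phi'$. Hence the leading term there is unchanged by composition with $\Pi$ on either side.

\subsection*{Step 5: Conclusion}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{cor}]
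The metric exists by Lemma~\ref{metric}. By Step 1, we may differentiate \eqref{ffdiff} and \eqref{Hdiff} in $\lambda$. This gives
$$
|\rho_{\ff_j}\pa_{\rho_{\ff_j}}(G-G_0)|\preceq\rho_{\ff_j}^\alpha\cB,\qquad|(\rho_{jj}\pa_{\rho_{jj}}-b_j)(G-G_0)|\preceq\rho_{jj}^\alpha\cB,
$$
and likewise for all $b$-derivatives. By conormality, these bounds hold in any local coordinates. When several of these operators are applied at a corner, we gain a smaller power of each of the corresponding defining functions. Integrating the equations one variable at a time, as in \cite{Melrose}, produces leading terms of order $0$ at $\ff_j$ and $b_j$ at $H_{jj}$. They are compatible at the corners, and the remainders have strictly higher order.

Set
$$
Q=v^{\frac12}x^{-\w}Gx^{\w}v^{-\frac12},\qquad\mathcal R=-v^{\frac12}x^{-\w}Kx^{\w}v^{-\frac12}.
$$
Then $DQ=\Id+\mathcal R$. Conjugation by $x^{\w}$ adds $\frac12(h_j-h_i)$ to the order at $H_{ij}$. Conjugation by $v^{-\frac12}$ adds $\frac12$ at $H_{i0}$ and $-\frac12$ at $H_{0j}$. Neither affects the small calculus or the orders at the front faces.

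By \eqref{B}, $Q$ therefore has order $\mu+\frac12$ at $H_{i0}$ and $h_j+\mu-\frac12$ at $H_{0j}$. For distinct nonzero $i$ and $j$, it has order $h_j+\beta-1>h_j$ at $H_{ij}$. This proves (i) and (ii).

The forms $\psi_\alpha$ are $r$-tame. By \eqref{decay} and interpolation, $x^{-\w}\psi_\alpha$ is conormal of order $\mu$. Since $K=\sum v\psi_\alpha\otimes\psi_\alpha$, this proves (iii), as well as the statement on harmonic forms in Corollary~\ref{cor}.

Finally, the Fredholm property of $v^{-\frac12}\eth v^{-\frac12}$ is the case $s=\frac12$ of \S\ref{mp}. Its generalized inverse is $v^{\frac12}Gv^{\frac12}$, whose kernel we have just described.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALMP} P.~Albin, E.~Leichtnam, R.~Mazzeo and P.~Piazza, \emph{The signature package on Witt spaces}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{45} (2012).

\bibitem{AM} P.~Albin and R.~Melrose, \emph{Resolution of smooth group actions}, Contemp. Math. \textbf{535} (2011).

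\bibitem{AKM} A.~Axelsson, S.~Keith and A.~McIntosh, \emph{Quadratic estimates and functional calculi of perturbed Dirac operators}, Invent. Math. \textbf{163} (2006).

\bibitem{Bei} F.~Bei, \emph{General perversities and $L^2$ de Rham and Hodge theorems for stratified pseudomanifolds}, Bull. Sci. Math. \textbf{138} (2014); arXiv:1107.3972.

\bibitem{Carron} G.~Carron, \emph{Cohomologie $L^2$ des vari\'et\'es QALE}, J. Reine Angew. Math. \textbf{655} (2011).

\bibitem{Cheeger} J.~Cheeger, \emph{On the Hodge theory of Riemannian pseudomanifolds}, Proc. Sympos. Pure Math. \textbf{36} (1980).

\bibitem{CGT} J.~Cheeger, M.~Gromov and M.~Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. \textbf{17} (1982).

\bibitem{CDR} R.~Conlon, A.~Degeratu and F.~Rochon, \emph{Quasi-asymptotically conical Calabi-Yau manifolds}, Geom. Topol. \textbf{23} (2019).

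\bibitem{DM} A.~Degeratu and R.~Mazzeo, \emph{Fredholm theory for elliptic operators on quasi-asymptotically conical spaces}, Proc. Lond. Math. Soc. \textbf{116} (2018).

\bibitem{HHM} T.~Hausel, E.~Hunsicker and R.~Mazzeo, \emph{Hodge cohomology of gravitational instantons}, Duke Math. J. \textbf{122} (2004).

\bibitem{Joyce} D.~Joyce, \emph{Compact manifolds with special holonomy}, Oxford University Press, 2000.

\bibitem{KR} C.~Kottke and F.~Rochon, \emph{Quasi-fibered boundary pseudodifferential operators}, arXiv:2103.16650.

\bibitem{KR2} C.~Kottke and F.~Rochon, \emph{$L^2$-cohomology of quasi-fibered boundary metrics}, arXiv:2103.16655.

\bibitem{KR3} C.~Kottke and F.~Rochon, \emph{Products of manifolds with fibered corners}, arXiv:2206.07262.

\bibitem{Melrose} R.~Melrose, \emph{Calculus of conormal distributions on manifolds with corners}, Internat. Math. Res. Notices (1992).

\bibitem{Taylor} M.~Taylor, \emph{Pseudodifferential operators}, Princeton University Press, 1981.

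\bibitem{Vaillant} B.~Vaillant, \emph{Index and spectral theory for manifolds with generalized fibred cusps}, Ph.D. thesis, Bonn, 2001.

\bibitem{Zucker} S.~Zucker, \emph{$L_2$ cohomology of warped products and arithmetic groups}, Invent. Math. \textbf{70} (1982).

\end{thebibliography}
\end{document}
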